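\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\D}{\mathfrak D}
\newcommand{\Kac}{\mathcal K}
\newcommand{\Oc}{\mathcal O}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\pt}[1]{\medskip\noindent{\bf #1.}}

\title{Eigenvalues of $\gl(m|n)$ Gaudin Transfer Matrices\\
Are Given by Pairs of Spaces of Quasi-Exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

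\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a tensor product of arbitrary finite-dimensional irreducible
$\gl(m|n)$-modules with integral highest weights. Consider the
pseudo-differential operator whose coefficients are the Gaudin transfer matrices
associated with $M$ and a diagonal matrix with distinct entries. We show that its
eigenvalues, counted with multiplicities, are the points of a finite intersection
of explicit varieties of pairs of spaces of quasi-exponentials. The modules may be
atypical and non-unitarizable. Wherever the local conditions are smooth, which is
always so for typical modules, we identify the Bethe algebra with the algebra of
functions on the intersection and show that the eigenvector is unique. As an
application, the weight multiplicities of $M$ are log-concave along every root.
\end{abstract}

\noindent{\it Key words:} Gaudin model; Lie superalgebra; Berezinian; Schubert calculus

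\section{Introduction}

Mukhin, Tarasov and Varchenko proved that the generating operator of the $\gl_N$
Gaudin transfer matrices has a quasi-exponential kernel \cite{MTV1}. This led to
a complete solution of the model: its spectrum is an intersection of Schubert
varieties, one for each tensor factor \cite{MTV2,MTV3}. In this paper we find the
spectrum for the Lie superalgebra $\gl(m|n)$. Here finite-dimensional modules are
not completely reducible, and even their characters involve Kazhdan--Lusztig
polynomials \cite{S,B}. The main task is to find varieties that do for atypical
modules what Schubert varieties do for $\gl_N$.

Let $V=\C^{m|n}$ with $m,n\geq1$, and let $t=m-n$. Let $z_1,\dots,z_k$ be distinct
complex numbers, and let $K={\rm diag}\,(K_1,\dots,K_m,J_1,\dots,J_n)$ have
distinct entries. Let $M=L(\la^{(1)})\otimes\dots\otimes L(\la^{(k)})$ be a tensor
product of finite-dimensional irreducible modules with integral highest weights. Set
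\[
\mathcal L=\p-K-\sum_{s=1}^k\frac1{u-z_s}
\sum_{b,c=1}^{m+n}(-1)^{|c|}E_{bc}\otimes e^{(s)}_{cb},\qquad \p=d/du,
\]
where $E_{bc}\in{\rm End}\,V$ are the matrix units and $|c|$ is the parity.
Let $A_r$ be the normalized antisymmetrizer of the superspace $V^{\otimes r}$, and
let $\mathcal L_j$ be $\mathcal L$ acting in its $j$-th factor. The {\it transfer
matrices} $S_r(u)$ and the {\it universal operator} are
\begin{equation}\label{univ}
S_r(u)=\bigl(\str_{V^{\otimes r}}A_r\mathcal L_1\cdots\mathcal L_r\bigr)\cdot1,
\qquad \D=\sum_{r\geq0}S_r(u)\,\p^{\,t-r}.
\end{equation}
The operator $\D$ is the Berezinian of $\mathcal L$. The transfer matrices commute
and preserve the weight subspaces $M[\mu|\nu]$, see \cite{MR}. An {\it eigenvalue}
of $\D$ is the scalar operator obtained by restricting $\D$ to a joint eigenvector.

Consider functions $f_a\in e^{K_au}\C(u)$, $a=1,\dots,m$, and
$g_i\in e^{-J_iu}\C(u)$, $i=1,\dots,n$, with poles only at $z_1,\dots,z_k$, each
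taken up to a scalar. Call the pair $(f,g)$ {\it exact} if every $f_ag_i$ has a
primitive $F_{ai}\in e^{(K_a-J_i)u}\C(u)$. An exact pair defines a ratio
$D_{f,g}$ of differential operators of orders $m$ and $n$. The Laurent expansions
of $f$ and $g$ at $z_s$, together with the constant terms of the $F_{ai}$, form
the {\it local datum} of the pair at $z_s$. To every highest weight $\la$ we
attach an irreducible variety $Z(\la)$ of local data. It is the closure of a set
given by explicit conditions on exponents and ranks.

\begin{theorem}\label{intro}
Let $Y$ be the scheme of exact pairs with $\deg f_a=\mu_a$, $\deg g_i=\nu_i$ whose
local datum at $z_s$ lies in $Z(\la^{(s)})$ for every $s$. Assume that the
coordinates of $(\mu|\nu)$ and of $\sum_s\la^{(s)}$ have the same sum.
\begin{enumerate}
\item[(i)] The scheme $Y$ is finite. The map $(f,g)\mapsto D_{f,g}$ is a bijection
from its points to the eigenvalues of $\D$ on $M[\mu|\nu]$. The dimension of a
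generalized eigenspace is the intersection multiplicity of the corresponding point.
\item[(ii)] If all $\la^{(s)}$ are typical, then the transfer matrices on
$M[\mu|\nu]$ generate an algebra isomorphic to the algebra of functions on $Y$,
the space $M[\mu|\nu]$ is its regular representation, and every eigenspace is
one-dimensional. For arbitrary $\la^{(s)}$, the same holds locally at each point
of $Y$ whose local data are smooth points of the varieties $Z(\la^{(s)})$.
\end{enumerate}
\end{theorem}

It follows that the character of $L(\la)$ is, up to a monomial, the multidegree of
$Z(\la)$. We deduce that weight multiplicities are log-concave along all even and
odd roots. For $\gl_N$ this is a theorem of \cite{HMMS}.

For polynomial modules, descriptions of the spectrum are known, see
\cite{MVY,HM,CL}, and \cite{CLV} for the XXX model. Unitarizable modules are
treated in \cite{CCL}. Ratios of differential operators were attached to solutions
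of the $\gl(m|n)$ Bethe ansatz equations in \cite{HMVY} and studied by
interpolation in the rank in \cite{FRU}. The property in part (ii) is called
perfect integrability in \cite{Lu}. To our knowledge, the spectrum has not been
described for general irreducible modules. We do not treat matrices $K$ with
repeated eigenvalues, and we do not determine the number of independent
eigenvectors at singular local data.

The paper is organized as follows. Section~\ref{pairs} introduces exact pairs, and
Section~\ref{modules} recalls facts about $\gl(m|n)$-modules. In
Section~\ref{first} we define $Z(\la)$ and formulate the first main result,
Theorem~\ref{main1}. In Section~\ref{cont} we prove a continuity principle: as a
Kac module becomes reducible, its local condition breaks into the varieties of its
composition factors. Section~\ref{poly} treats polynomial modules, starting from
\cite{MTV1}. In Section~\ref{kac} we pass to Kac modules and prove
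Theorem~\ref{main1}. Section~\ref{second} contains the second main result, which
gives Theorem~\ref{intro}(ii). Section~\ref{weights} is about weight multiplicities.

\section{Pairs of spaces of quasi-exponentials}\label{pairs}

\subsection{Exact pairs}

Given $\alpha_s,\beta_s\in\C$, a {\it pair} $(f,g)$ consists of functions
\begin{equation}\label{fg}
f_a=e^{K_au}\varphi_a(u)\prod_s(u-z_s)^{\alpha_s},\qquad
g_i=e^{-J_iu}\psi_i(u)\prod_s(u-z_s)^{\beta_s},
\end{equation}
where $\varphi_a,\psi_i$ are nonzero polynomials. We set
$\deg f_a=\deg\varphi_a+\sum\alpha_s$ and $\deg g_i=\deg\psi_i+\sum\beta_s$.
The pair is {\it exact} if each $f_ag_i$ has a primitive $F_{ai}\in f_ag_i\,\C(u)$.
This primitive is unique and has no poles outside the $z_s$. We extend $F$
bilinearly to the spans of the $f_a$ and of the $g_i$.

\subsection{Fundamental operator}

Let $D_1$ be the monic differential operator of order $n$ whose formal adjoint
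$D_1^*$ annihilates all $g_i$. The Lagrange identity $gD_1h-hD_1^*g=[h,g]'$ defines
a bilinear differential expression $[h,g]$, which pairs $\ker D_1$ and
$\ker D_1^*$ perfectly. Let $\tilde g_i\in g_i^{-1}\C(u)$ be the basis of
$\ker D_1$ dual to the $g_i$. For an exact pair set $h_a=\sum_i\tilde g_iF_{ai}$.
Variation of constants gives
\[
D_1h_a=f_a,\qquad [h_a,g_i]=F_{ai},
\]
and $h_a$ is the only solution of the first equation in $f_a\C(u)$. Conversely, if
such solutions exist, the pair is exact. Let $D_0$ be the monic operator with kernel
$\langle h_1,\dots,h_m\rangle$. The {\it fundamental operator} of the pair is
\[
D_{f,g}=D_0D_1^{-1}.
\]
Its coefficients are rational in $u$. For monic $\varphi_a,\psi_i$ of fixed degrees,
their Laurent coefficients at infinity depend regularly on the pair and on
$z,K,\alpha,\beta$. Indeed, computing them requires division only by differences
of entries of $K$.

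\begin{lemma}\label{recover}
Let $\alpha_s,\beta_s$ be integers. Then $D_{f,g}$ determines every $f_a$ and $g_i$
up to a scalar. This remains true for exact pairs with coefficients in a
finite-dimensional commutative local $\C$-algebra.
\end{lemma}

\begin{proof}
Consider series $\sum_{j\geq j_0}u^{-j}r_j(\p)$, where the $r_j$ are rational
functions of bounded degree with finite poles only at $J_1,\dots,J_n$. They form a
subring of $\C((u^{-1}))((\p^{-1}))$ containing $D_0$, $D_1$ and $D_1^{-1}$. This
subring acts on $e^{K_au}\C((u^{-1}))$ through the Taylor expansions of the $r_j$
at $K_a$. The kernel of $D_{f,g}$ in this space is spanned by $D_1h_a=f_a$.
Exchanging the roles of the $K_a$ and $J_i$, we see that the kernel of
$(D_{f,g}^*)^{-1}=(D_0^*)^{-1}D_1^*$ in $e^{-J_iu}\C((u^{-1}))$ is spanned by $g_i$.
Invertibility of these operators and of the Wronskians of the $h_a$ and the $g_i$
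survives nilpotent perturbations. So the argument works over a local algebra.
\end{proof}

\subsection{Super Wronskian}

If $t\geq0$, let $W$ be the determinant with rows
$(F_{a1},\dots,F_{an},f_a,f_a',\dots,f_a^{(t-1)})$, $a=1,\dots,m$. If $t<0$, use
the rows $(F_{1i},\dots,F_{mi},g_i,\dots,g_i^{(-t-1)})$, $i=1,\dots,n$. This is the
differential version of a determinant used for spin chains in \cite{Ts,CLV}.
At infinity,
\begin{equation}\label{Winf}
W=e^{(\sum K_a-\sum J_i)u}\,u^{\sum\deg f_a+\sum\deg g_i}\bigl(c+O(u^{-1})\bigr),
\qquad c\neq0,
\end{equation}
because $c$ is a nonzero multiple of a Cauchy--Vandermonde determinant in the
distinct numbers $K_a,J_i$.

\section{Finite-dimensional $\gl(m|n)$-modules}\label{modules}

\subsection{Kac modules}

\pt{3.1.1}
A weight $\la\in\C^{m+n}$ is {\it dominant} if $\la_b-\la_{b+1}\in\Z_{\geq0}$ for
$b\neq m$, and {\it integral} if $\la\in\Z^{m+n}$. All highest weights below are
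dominant. Set $|\la|=\sum_b\la_b$ and
\[
P(\la)=\{\la_a+t-a\}_{a=1}^m,\qquad Q(\la)=\{i-n-1-\la_{m+i}\}_{i=1}^n.
\]
The weight is {\it typical} if these sets are disjoint. Put $\alpha=\la_m-n$,
$\beta=\la_{m+n}$, and define partitions $\la^+=(\la_a-\la_m)_a$ and
$\la^-=(\la_{m+i}-\la_{m+n})_i$. The Kac module $\Kac(\la)$ has character
\begin{equation}\label{char}
\prod_a\mathsf x_a^{\alpha}\,\prod_i\mathsf y_i^{\beta}\cdot
s_{\la^+}(\mathsf x)\,s_{\la^-}(\mathsf y)\prod_{a,i}(\mathsf x_a+\mathsf y_i),
\end{equation}
where $s_{\la^\pm}$ are Schur polynomials. Its irreducible quotient is $L(\la)$,
and $\Kac(\la)=L(\la)$ for typical $\la$, see \cite{K}. For fixed $\la^\pm$, the Kac
modules act on one vector space by matrices polynomial in $\alpha,\beta$.

The summands of $V^{\otimes N}$ are called {\it polynomial} modules. By Schur--Weyl
duality, the irreducible ones are labeled by partitions of $N$, see \cite{BR}. If
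$\alpha,\beta\in\Z_{\geq0}$, then $L(\la)$ is typical and polynomial. Its partition
has first rows $\la_1,\dots,\la_m$ and first columns $m+\la_{m+1},\dots,m+\la_{m+n}$.

\pt{3.1.2}
Call an exact pair {\it $\la$-bounded} at a point if its two spans have bases
$f_p$, $p\in P(\la)$, and $g_q$, $q\in Q(\la)$, whose orders at that point satisfy
\begin{equation}\label{bound}
\ord f_p\geq p,\qquad \ord g_q\geq-1-q,\qquad \ord F_{pq}\geq p-q.
\end{equation}
Here an inequality means that the difference lies in $\Z_{\geq0}$. Expanding the
determinant, we get $\ord W\geq\sum p-\sum q-t(t-1)/2=|\la|$. Together with
\eqref{Winf}, this proves the following lemma.

\begin{lemma}\label{degree}
If an exact pair is $\la^{(s)}$-bounded at $z_s$ for every $s$, then
\[
W=e^{(\sum K_a-\sum J_i)u}\,\widehat W(u)\prod_s(u-z_s)^{|\la^{(s)}|},
\]
where $\widehat W$ is a nonzero polynomial of degree
$\sum\deg f_a+\sum\deg g_i-\sum|\la^{(s)}|$.
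\end{lemma}

\subsection{Diagrams}

Let $\la$ be integral. Mark an integer by $>$ if it lies only in $P(\la)$, by $<$
if it lies only in $Q(\la)$, by $\times$ if it lies in both, and by $\circ$
otherwise. The marks $>$ and $<$ form the {\it core} of $\la$.

Ignoring the core, read $\times$ as an opening bracket and $\circ$ as a closing
bracket. The matched pairs are the {\it caps}. Thus caps do not cross, and every
integer under a cap belongs to the core or to another cap. Ignoring everything but
the core, read $>$ as an opening bracket and $<$ as a closing bracket. We call
these matched pairs {\it links}. Some marks of the core may stay unmatched.

\begin{theorem}[\cite{B}, in the form given in \cite{MS}]\label{brundan}
The multiplicity $[\Kac(\la):L(\la')]$ equals $1$ if $\la$ and $\la'$ have the same
core and $\la$ has a cross at exactly one end of every cap of $\la'$. Otherwise it
equals $0$.
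\end{theorem}

\section{Local conditions and the first main result}\label{first}

\subsection{The varieties $Z(\la)$}

For a large integer $\ell$, let $H=x^{-\ell}\C[[x]]/x^{\ell}\C[[x]]$, with the
perfect pairing $\langle f,g\rangle={\rm Res}_{x=0}\,fg$. The space of local data is
\[
U=H^m\times H^n\times{\rm Mat}_{m\times n}=\{(f,g,C)\}.
\]
The group $G=GL_m\times GL_n$ acts on $U$ by changes of bases. A datum is
{\it nondegenerate} if the $f_a$ are linearly independent and so are the $g_i$.
Then $C$ is a bilinear form on the product of the two spans. The {\it exponents}
of a span are the orders of its nonzero elements.

Let $P'$, $Q'$ be disjoint subsets of $\{-\ell,\dots,\ell-1\}$ of sizes $m$, $n$,
and let $\pi\subset P'\times Q'$ be a partial matching. Denote by $O(P',Q',\pi)$
the set of nondegenerate data with the following properties:
\begin{itemize}
\item $\langle f_a,g_i\rangle=0$ for all $a,i$;
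\item the two spans have exponents $P'$ and $\{-1-q\mid q\in Q'\}$;
\item for all $j,j'$, the rank of $C$ on $\{\ord f\geq j\}\times\{\ord g\geq-j'\}$
is the number of $(p,q)\in\pi$ with $p\geq j$ and $q<j'$.
\end{itemize}
For an integral weight $\la$, let $P'$ consist of the positions of the marks $>$
and the right ends of the caps. Let $Q'=Q(\la)$, and let $\pi$ consist of all caps
and links. Denote the resulting set by $O(\la)$ and its closure in $U$ by $Z(\la)$.

\begin{lemma}\label{props}
For large $\ell$, the variety $Z(\la)$ is irreducible of codimension
$|\la|+(m+n)\ell$. Increasing $\ell$ adds free top coefficients and zero bottom
coefficients to its points. An exact pair whose local datum lies in $Z(\la)$ is
$\la$-bounded.
\end{lemma}

The lemma will be proved in Section~\ref{cont}.

\begin{example}\label{vector}
If $L(\la)=V$, then $P'=\{0,\dots,m-1\}$ and $Q'=\{-n,\dots,-1\}$. By
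Lemma~\ref{props}, $Z(\la)$ is a hypersurface in the space of data without poles,
and $W(0)$ vanishes on it. Since $W(0)$ is a determinant in independent
coordinates, it is the reduced equation of this hypersurface.
\end{example}

\begin{example}
The $\gl(2|2)$-module with $\la=(1,0\,|\,0,-1)$ has dimension $14$ and caps
$(-2,-1)$, $(0,1)$. On $O(\la)$ both spans have exponents $\{-1,1\}$ and are
orthogonal. The form $C$ is nondegenerate and vanishes on the two elements of order $1$.
\end{example}

\subsection{First main result}

Let $\la^{(1)},\dots,\la^{(k)}$ and $(\mu|\nu)$ be integral, with
$\sum\mu_a+\sum\nu_i=\sum|\la^{(s)}|$. Take $\ell$ large and
$\alpha_s=\beta_s=-\ell$ in \eqref{fg}. The pairs with $\deg f_a\leq\mu_a$,
$\deg g_i\leq\nu_i$, each function taken up to a scalar, form a product $X$ of
projective spaces. For every pair there is a unique decomposition
\begin{equation}\label{decomp}
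f_ag_i=F_{ai}'+e^{(K_a-J_i)u}\sum_s\frac{c_{ais}}{u-z_s},\qquad
F_{ai}\in e^{(K_a-J_i)u}\C(u),\quad c_{ais}\in\C.
\end{equation}
Let $\ev_s(f,g)\in U$ consist of the expansions of $f$ and $g$ in $x=u-z_s$ and
of the constant terms of the $F_{ai}$. Then $\ev=(\ev_1,\dots,\ev_k)$ is a section
of a vector bundle on $X$ with fiber $U^k$. Set
\[
Y=\ev^{-1}\bigl(Z(\la^{(1)})\times\dots\times Z(\la^{(k)})\bigr).
\]
Pairs in $Y$ are exact, since all residues vanish. By Lemmas \ref{degree}
and~\ref{props}, their degrees are exactly $\mu_a,\nu_i$. Thus the projective scheme
$Y$ lies in the affine chart of monic polynomials, and so it is finite.

The codimensions of the $Z(\la^{(s)})$ add up to $\dim X$. Hence each $y\in Y$ has
a positive intersection multiplicity $i(y)$, see \cite[Chapter~7]{F1}. It does not
depend on $\ell$: the chart for $\ell$ is cut out transversally from the chart for
$\ell+1$ by the vanishing of the bottom coefficients.

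For a space $E$ invariant under the transfer matrices, let $\Sp E$ be the formal
sum of the eigenvalues of $\D$ on $E$, each taken with the dimension of its
generalized eigenspace.

\begin{theorem}\label{main1}
For $M=L(\la^{(1)})\otimes\dots\otimes L(\la^{(k)})$ we have
\[
\Sp M[\mu|\nu]=\sum_{y\in Y}i(y)\,[D_y].
\]
\end{theorem}

The operators $D_y$ are distinct by Lemma~\ref{recover}, so this gives
Theorem~\ref{intro}(i). The proof is completed in Section~\ref{kac}.

\section{Continuity principle for local conditions}\label{cont}

\subsection{Statement}

Let $\la$ be integral, $P=P(\la)$ and $Q=Q(\la)$. For $\ep\neq0$, let
$\Sigma_\ep(\la)\subset U$ be the set of data such that
$\langle f_a,g_i\rangle=\ep C_{ai}$ for all $a,i$ and, after the action of an
element of $G$,
\begin{equation}\label{schub}
\ord f_p\geq p\quad(p\in P),\qquad \ord g_q\geq-1-q\quad(q\in Q).
\end{equation}
It is isomorphic to a product of two matrix Schubert varieties. It is therefore
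irreducible and Cohen--Macaulay \cite{F2}, and its codimension is $|\la|+(m+n)\ell$.
Let $\Sigma_0(\la)$ be the flat limit as $\ep\to0$. The flag varieties of $G$ are
complete, so every point of $\Sigma_0(\la)$ satisfies \eqref{schub} in suitable
bases, together with
\begin{equation}\label{closed}
C_{pq}=0\quad\text{for }p>q,\qquad\langle f_p,g_q\rangle=0\quad\text{for all }p,q.
\end{equation}

\begin{theorem}\label{limit}
For large $\ell$, there is an equality of cycles
\[
[\Sigma_0(\la)]=\sum_{\la'}\,[\Kac(\la):L(\la')]\;[Z(\la')].
\]
\end{theorem}

This degeneration can be viewed as a fusion of two minuscule Mirkovi\'c--Vilonen
cycles, compare \cite{BKK,BGL}. For an empty core, the theorem is closely related
to the irreducibility of characteristic cycles on Grassmannians \cite{BFL}.
We give a direct proof.

For large $\ell$, increasing $\ell$ only adds free top coefficients and zero bottom
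coefficients to the whole family $\Sigma_\ep(\la)$. So we may assume that the
generic point of each component of $\Sigma_0(\la)$ is nondegenerate. The theorem
says in particular that $Z(\la)$ is such a component. Lemma~\ref{props} then
follows, because \eqref{schub} and \eqref{closed} imply \eqref{bound}.

\subsection{Components of the limit}

Let $GL(H)$ act on $f$ in the standard way, on $g$ contragrediently, and on $C$
trivially. Let $B\subset GL(H)$ preserve the filtration by order. Each
$\Sigma_\ep(\la)$ is $B\times G$-invariant.

Two orthogonal spans form a two-step flag
$\langle f\rangle\subset\langle g\rangle^\perp$ in $H$. By the Bruhat
decomposition, $B$ moves them to the spans of $x^p$, $p\in P'$, and $x^{-1-q}$,
$q\in Q'$, for unique disjoint $P'$, $Q'$. The stabilizer acts on these spans
through the product of the two full triangular groups, which brings $C$ to a unique
partial permutation matrix. Hence the sets $O(P',Q',\pi)$ are exactly the
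$B\times G$-orbits of nondegenerate orthogonal data.

Define the {\it hook} of $(p_0,q_0)\in\pi$ as the set of cells $(p,q_0)$ with
$p\leq p_0$ and $(p_0,q)$ with $q\geq q_0$ in $P'\times Q'$. The cells of all hooks
span the tangent space to the orbit of $C$. Let $h(\pi)$ be their number. For given
exponents, orthogonality imposes one independent equation for each cell with $p<q$.
Let $e$ be the number of such cells. Then
\begin{equation}\label{dim}
\dim\Sigma_\ep(\la)-\dim O(P',Q',\pi)=\delta+e-h(\pi),\qquad
\delta=\sum_{P'}p-\sum_Pp-\sum_{Q'}q+\sum_Qq.
\end{equation}

\begin{lemma}\label{comp}
Every component of $\Sigma_0(\la)$ equals $Z(\la')$ for some $\la'$ with the same
core as $\la$.
\end{lemma}

\begin{proof}
A component is the closure of an orbit $O(P',Q',\pi)$ with $\delta=h(\pi)-e$.
Let $\pi_+$ be the set of $(p,q)\in\pi$ with $q<p$. For every $j$, conditions
\eqref{schub} and \eqref{closed} give a zero block of $C$ inside
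$\{\ord f\geq j\}\times\{\ord g\geq-j\}$. This bounds the rank:
\begin{equation}\label{rank}
\#\{(p,q)\in\pi_+\mid q<j\leq p\}\leq
(\#P'_{\geq j}-\#P_{\geq j})+(\#Q'_{<j}-\#Q_{<j}).
\end{equation}
Summing over $j$, we get $\sum_{\pi_+}(p-q)\leq\delta$.

Only the hooks of elements of $\pi_+$ contain cells with $p>q$. For
$(p_0,q_0)\in\pi_+$, the number of such cells is one more than the number of
elements of $P'\cup Q'$ strictly between $q_0$ and $p_0$. It is at most $p_0-q_0$.
Thus $h(\pi)-e\leq\sum_{\pi_+}(p-q)$, and all the inequalities are equalities.

Subtract the equalities \eqref{rank} for $j$ and $j+1$. We find that the elements of
$P'$ and $Q'$ not used by $\pi_+$ are the marks $>$ and $<$ of $\la$, respectively.
Equality in the hook count shows that all integers under an element of $\pi_+$ lie
in $P'\cup Q'$. It also shows that elements of $\pi_+$ do not cross, since the hooks
of crossing elements share a cell with $p>q$. So $\pi_+$ is the set of caps of a
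weight $\la'$ with the core of $\la$.

Finally, the hooks cover all cells with $p<q$. On the rows and columns of the core,
this says that $\pi\setminus\pi_+$ has a dense orbit in the space of matrices
supported on $p<q$. There is only one such matching. The links have this property:
if a mark $>$ at $p$ is not closed at or before a mark $<$ at $q>p$, then $q$ is
linked to a position greater than $p$.
\end{proof}

\subsection{Multiplicities of the components}

\pt{5.3.1}
Write $[\Sigma_0(\la)]=\sum d(\la,\la')[Z(\la')]$. First let $\la$ be typical, so
that only $\la'=\la$ can occur. Consider the open part of the family where
\eqref{schub} holds with equalities. In echelon bases it is given by
\[
C_{pq}=0\quad(p>q),\qquad\langle f_p,g_q\rangle=\ep C_{pq}\quad(p<q).
\]
The second group of equations can be solved triangularly for the coefficients of
$x^q$ in $f_p$. So this part is smooth over the $\ep$-line, including $\ep=0$.
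Hence $d(\la,\la)=1$, and $Z(\la)$ is smooth where the exponents are exact.

\pt{5.3.2}
Let $B_j\supset B$ be the minimal parabolic subgroup mixing $x^j$ and $x^{j+1}$.
For a $B$-invariant variety $Z\subset U$, let $\Delta_j[Z]$ be the push-forward of
$[B_j\times^BZ]$ to $U$. This operation is proper and can be applied to a whole
family. It therefore commutes with specialization to $\ep=0$, see
\cite[Proposition~2.3]{F1}. Let $s_j$ exchange the labels $j$ and $j+1$.

\begin{lemma}\label{move}
Let $O=O(P',Q',\pi)$. Then $\Delta_j[\overline O]=[\overline{s_jO}]$ in the
following cases, and $\Delta_j[\overline O]=0$ otherwise:
\begin{enumerate}
\item[(a)] $j\notin P'$ and $j+1\in P'$, or $j\in Q'$ and $j+1\notin Q'$;
\item[(b)] $j,j+1$ both lie in $P'$ or both lie in $Q'$, and the partner of $j$ in
$\pi$ is smaller than the partner of $j+1$.
\end{enumerate}
Here unmatched elements of $P'$ have partner $+\infty$, and those of $Q'$ have
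partner $-\infty$.
\end{lemma}

\begin{proof}
By \eqref{dim}, these are exactly the cases where $\dim s_jO>\dim O$. Consider the
stabilizer in $B_j\times G$ of the coordinate point of $O$. Its image in the
automorphism group of $B_j/B=\mathbb P^1$ contains a root subgroup. Indeed, if
$j,j+1$ both lie in $P'$, one of the two elementary operations on these rows of $C$
can be undone by a triangular column operation. The case of $Q'$ is symmetric. In
the remaining cases, one root subgroup fixes $f$ and $g$.

So the stabilizer is either transitive on $\mathbb P^1$, or its orbits are a
coordinate point and the complement of that point. The two coordinate points
correspond to $O$ and $s_jO$. Hence $B_jO=O\cup s_jO$, and if the dimension grows,
the map $B_j\times^BO\to B_jO$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
For $\ep\neq0$, the first Schubert factor of $\Sigma_\ep(\la)$ is $B_j$-invariant
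unless $j\notin P$ and $j+1\in P$. The second is invariant unless $j\in Q$ and
$j+1\notin Q$. If exactly one factor is not invariant, $\Delta_j$ applies $s_j$ to
its index set. If both are invariant, $\Delta_j$ gives zero. We use this in two situations.

Suppose that exactly one of $j,j+1$ lies in the core, and that it is a mark $>$ at
$j+1$ or a mark $<$ at $j$. Then $\Delta_j[\Sigma_\ep(\la)]=[\Sigma_\ep(s_j\la)]$.
Lemma~\ref{move} gives $\Delta_j[Z(\la')]=[Z(s_j\la')]$ for all $\la'$ with this
core. Thus $d(\la,\la')=d(s_j\la,s_j\la')$. Reading this equality in either
direction, we may exchange any mark of the core with an adjacent position outside the core.

Suppose that neither $j$ nor $j+1$ lies in the core. If $\la$ has exactly one cross
at $j,j+1$, let $\la^\flat$ be obtained by putting $>$ at $j$ and $<$ at $j+1$. Then
$\Delta_j[\Sigma_\ep(\la)]=[\Sigma_\ep(\la^\flat)]$. For zero or two crosses the
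result is zero. By Lemma~\ref{move}, $\Delta_j[Z(\la')]=[Z(\la'^{\,\flat})]$ if
$(j,j+1)$ is a cap of $\la'$. Otherwise $\Delta_j[Z(\la')]=0$. Indeed, case (a) would
put an unused position under a cap, and case (b) would make two caps cross. So if
$(j,j+1)$ is a cap of $\la'$, then $d(\la,\la')=d(\la^\flat,\la'^{\,\flat})$ when
$\la$ has exactly one cross at its ends, and $d(\la,\la')=0$ otherwise.

Now take an innermost cap of $\la'$. The first rule moves the core out from under
it, and the second rule removes it. By induction on the number of caps, starting
from Section~5.3.1, the numbers $d(\la,\la')$ are those of Theorem~\ref{brundan}.
\end{proof}

\section{Polynomial modules}\label{poly}

\subsection{The universal operator on $V^{\otimes N}$}

Take $N$ copies of $V$ at points $\zeta_1,\dots,\zeta_N$, not necessarily distinct.
For $I\subset\{1,\dots,N\}$, let $\mathcal A_I=\sum(-1)^\sigma\sigma$, where the sum
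is over super permutations of the factors in $I$. The next formula is the super
form of a Capelli-type identity, compare \cite{MTV4,HM}.

\begin{lemma}\label{capelli}
On $V^{\otimes N}$ we have $\D=\Psi\cdot\prod_a(\p-K_a)\prod_i(\p-J_i)^{-1}$, where
\[
\Psi=\sum_I(-1)^{|I|}\prod_{s\in I}\frac1{u-\zeta_s}\ \mathcal A_I\,
\prod_{s\in I}\bigl(\p-K^{(s)}\bigr)^{-1}.
\]
\end{lemma}

\begin{proof}
We have $\mathcal L_j=\p-K^{[j]}-\sum_s\mathsf P_{js}/(u-\zeta_s)$, where $K^{[j]}$
acts in the $j$-th auxiliary factor and $\mathsf P$ is the super permutation. In
\eqref{univ}, move $A_r$ to the right and expand by the Leibniz rule. Each auxiliary
index then either contributes $-K^{[j]}$ or is assigned to a point $\zeta_s$. The
indices assigned to $\zeta_s$ contribute the ordered product of the operators
$\p-\mathsf P_{js}/(u-\zeta_s)$, applied to $1$. For two indices $j<j'$ this is
$\mathsf P_{j's}(1+\mathsf P_{jj'})/(u-\zeta_s)^2$, which is killed by $A_r$ on the
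right. So each point is used at most once.

Fix the set $I$ of points used, and sum over $r$ with weight $\xi^{t-r}$. Decompose
the permutations in $A_r$ into cycles. The cycles of unassigned indices, together
with $\xi^t$, give
\[
\xi^t\exp\Bigl(-\sum_{l\geq1}\frac{\str K^l}{l\,\xi^l}\Bigr)=
\frac{\prod_a(\xi-K_a)}{\prod_i(\xi-J_i)}.
\]
The index assigned to $\zeta_s$ and the chain of unassigned indices following it
give $\sum_l(K^{(s)})^l\xi^{-l-1}$. What remains is $\mathcal A_I$.
\end{proof}

The lemma also holds for $n=0$, where $\D$ is the operator of \cite{MTV1}. We use
two facts about that operator from \cite[Sections 8.3, 8.4]{MTV1}. For any matrix
$K$, its kernel on a tensor product of polynomial evaluation modules is spanned by
quasi-exponentials whose exponents are eigenvalues of $K$. At a point carrying the
irreducible $\gl_{N'}$-module of highest weight $\Lambda$, its indicial polynomial
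is $\prod_b(\sigma-\Lambda_b-N'+b)$.

\begin{lemma}\label{exist}
Every eigenvalue $R$ of $\D$ on $V^{\otimes N}[\mu|\nu]$ is $D_{f,g}$ for a pair
without poles, with $\deg f_a=\mu_a$ and $\deg g_i\leq\nu_i$.
\end{lemma}

\begin{proof}
Let $N'=m+\sum\nu_i$. Equip $\C^{N'}$ with the diagonal matrix in which each $K_a$
occurs once and each $J_i$ occurs $\nu_i$ times. Replace the $\nu_i$-th tensor power
of the $i$-th odd basis vector by the wedge product of the corresponding $\nu_i$
basis vectors. This extends to an embedding
$V^{\otimes N}[\mu|\nu]\to(\C^{N'})^{\otimes N}$ commuting with the symmetric group
and with all $K^{(s)}$. Set $b(\p)=\prod_i(\p-J_i)^{\nu_i+1}$. By
Lemma~\ref{capelli}, $D=R\,b(\p)$ is an eigenvalue of the $\gl_{N'}$ operator. So it
has a quasi-exponential kernel.

Apply $D$ to $e^{\kappa u}u^d$, where $\kappa$ is an entry of $K$. The leading term
at infinity comes from the sets $I$ on which all $K^{(s)}$ equal $\kappa$. For
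$\kappa=K_a$, only $|I|\leq1$ contributes, and the leading coefficient is a nonzero
multiple of $d-\mu_a$. For $\kappa=J_i$, the operator $\mathcal A_I$ acts by $|I|!$,
and we get a nonzero multiple of
\[
\sum_r(-1)^r\binom{\nu_i}{r}r!\;d(d-1)\cdots(d-\nu_i+r+1)=(d-1)\cdots(d-\nu_i).
\]
Since $D$ has order $N'$, its kernel has a basis with one element of exponent $K_a$
and degree $\mu_a$, and elements of exponent $J_i$ and degrees $1,\dots,\nu_i$.

Let $D'$ be the monic operator whose kernel is spanned by the elements with
exponents $J_1,\dots,J_n$. Then $D=D_0D'$ and $b(\p)=D_1D'$ for differential
operators $D_0,D_1$, so $R=D_0D_1^{-1}$. The kernel of $D_1$ has one basis element
in each $e^{J_iu}\C(u)$. The dual basis $g_i$ of $\ker D_1^*$ lies in $\ker b(\p)^*$,
so $g_i$ has no poles and has degree at most $\nu_i$. The functions $f_a$ are
obtained by applying $b(\p)$ to the elements of $\ker D$ with exponents $K_a$.
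\end{proof}

\subsection{Behavior at the singular points}

Suppose that $R=\sum c_r(x)\p^{\,t-r}$ and $\ord c_r\geq-r$. Keeping only the term
$x^{-r}$ of each $c_r$ gives $x^{-t}\chi(x\p)$ for a series $\chi(\sigma)$ in
$\sigma^{-1}$. We call $\chi$ the {\it indicial function}. Taking these leading
parts respects products of operators.

Let a polynomial module with partition $\Lambda$ sit at $z_s$. By
Lemma~\ref{capelli}, the leading part of $\Psi$ has coefficients in the center of
the group algebra of $S_{|\Lambda|}$, and they do not depend on $m,n,K$. Comparison
with the case $n=0$ shows that the indicial function of $\D$ is
\begin{equation}\label{indicial}
\frac{\Gamma(\sigma+1)}{\Gamma(\sigma+1-t)}
\prod_{(a,j)\in\Lambda}\frac{\sigma-t+a-j}{\sigma-t+a-j+1}.
\end{equation}
This function determines the contents of the boxes of $\Lambda$, and hence $\Lambda$
itself. For $L(\la)$ with $\alpha,\beta\in\Z_{\geq0}$, it telescopes to
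$\prod_{P(\la)}(\sigma-p)/\prod_{Q(\la)}(\sigma-q)$.

\begin{lemma}\label{simple}
Let all $\la^{(s)}$ have $\alpha_s,\beta_s\in\Z_{\geq0}$.
\begin{enumerate}
\item[(i)] The pair attached by Lemma~\ref{exist} to an eigenvalue on $M[\mu|\nu]$
is $\la^{(s)}$-bounded at $z_s$.
\item[(ii)] If $z$ and $K$ are real, there are $\dim M[\mu|\nu]$ distinct eigenvalues.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The operators $D_0,D_1$ have meromorphic kernels, so they are Fuchsian at $z_s$.
If their exponents are $\tilde p,\tilde q$, then the indicial function of
$D_0D_1^{-1}$ is $\prod(\sigma+n-\tilde p)/\prod(\sigma+n-\tilde q)$. Since
$\la^{(s)}$ is typical, there is no cancellation, and $\tilde p=p+n$, $\tilde q=q+n$.
Thus $\ker D_1^*$ has exponents $-1-q$ and $D_1(\ker D_0)$ has exponents $p$.
Moreover, $F_{pq}=[h_p,g_q]$ has order at least $(p+n)+(-1-q)-(n-1)=p-q$.

(ii) We adapt the cyclicity argument of \cite{MTV3}. Regard the $\zeta_s$ as
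variables and set $\mathcal V=(V^{\otimes N}[\mu|\nu]\otimes\C[\zeta])^{S_N}$, where
$N=\sum|\la^{(s)}|$. This is the space of polynomials symmetric in $m$ groups of
variables, of sizes $\mu_a$, and skew-symmetric in $n$ groups, of sizes $\nu_i$. It
is a cyclic module over the power sums of these groups. The coefficient of
$u^{-j-1}$ in $\Psi$ is $-\sum_s\zeta_s^j(\p-K^{(s)})^{-1}$ plus terms of lower
degree in $\zeta$. The entries of $K$ are distinct, so each of the power sums is the
leading term of a linear combination of coefficients of $\D$. Hence $\mathcal V$ is
cyclic over these coefficients.

Specialize the symmetric functions of $\zeta$ to the collection in which $z_s$
occurs $|\la^{(s)}|$ times. Filter the resulting quotient of $\C[\zeta]$, which is a
regular representation of $S_N$, by powers of its nilradical. This filters the
quotient of $\mathcal V$. The layers are direct sums of weight subspaces of tensor
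products of irreducible polynomial modules at $z_1,\dots,z_k$, and $M[\mu|\nu]$
occurs among them. By \eqref{indicial}, different tensor products have no common eigenvalues.

Let $E$ be a generalized eigenspace of $M[\mu|\nu]$. The corresponding summand of
the quotient of $\mathcal V$ is cyclic, and its layers are sums of copies of $E$. So
$E$ is a quotient of it, and is cyclic. For real $z$ and $K$, the coefficients of
$\Psi$ are Hermitian in the monomial basis of $V^{\otimes N}$. Thus they act on $E$
by scalars, and $\dim E=1$.
\end{proof}

\section{Completeness of the Bethe ansatz}\label{kac}

\subsection{Kac modules}

Fix the partitions $\la^{(s)\pm}$ and nonnegative integers $d_a,e_i$. Let
$\alpha_s,\beta_s$ be complex parameters, and set $\mu_a=d_a+\sum\alpha_s$,
$\nu_i=e_i+\sum\beta_s$. Assume that $\sum\mu_a+\sum\nu_i=\sum|\la^{(s)}|$; this
condition does not involve $\alpha_s,\beta_s$. Let $\Theta$ be the irreducible
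variety of all $(z,K,\alpha,\beta)$ with distinct $z_s$ and distinct entries of $K$.
We remove from $\Theta$ the finitely many hyperplanes on which some
$\alpha_s+\beta_s$ is a negative integer and $p-q>0$ for some $p\in P(\la^{(s)})$,
$q\in Q(\la^{(s)})$.

Consider the product of the projective spaces of polynomials $\varphi_a,\psi_i$ of
degrees at most $d_a,e_i$. Define a subscheme $Y^{\Kac}$ by two sets of conditions
on the pair \eqref{fg}. First, at each $z_s$ the Taylor coefficients of
$(u-z_s)^{-\alpha_s}f$ and $(u-z_s)^{-\beta_s}g$ lie in the matrix Schubert
varieties expressing \eqref{schub}. Second, $\varphi_a\psi_i$ lies in the image of
the operator
\[
\theta\mapsto w^{-1}\Bigl(w\,\theta\prod_s(u-z_s)\Bigr)',\qquad
w=e^{(K_a-J_i)u}\prod_s(u-z_s)^{\alpha_s+\beta_s},
\]
on $\C[u]$. This operator raises degrees by $k$. So the second condition is the
vanishing of a remainder of degree less than $k$, that is, $k$ bilinear equations
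for each $a,i$.

\begin{theorem}\label{kacthm}
At every point of $\Theta$, the scheme $Y^{\Kac}$ is finite and
\begin{equation}\label{kacsp}
\Sp\Bigl(\bigotimes_s\Kac(\la^{(s)})\Bigr)[\mu|\nu]=
\sum_{y\in Y^{\Kac}}\dim\Oc_{Y^{\Kac},y}\;[D_y].
\end{equation}
\end{theorem}

\begin{proof}
Pairs in $Y^{\Kac}$ are exact, and their primitives have order at least
$\alpha_s+\beta_s+1$ at $z_s$. The last inequality in \eqref{bound} could fail only
because of a constant term, and the definition of $\Theta$ excludes this. By
Lemma~\ref{degree}, $Y^{\Kac}$ lies in the chart of monic polynomials, and so it is finite.

The codimensions of the conditions add up to $\sum d_a+\sum e_i$, and matrix
Schubert varieties are Cohen--Macaulay. Therefore the family $Y^{\Kac}$ is
Cohen--Macaulay, and is finite and flat over $\Theta$. Let $\mathsf x_a,\mathsf y_i$
denote the hyperplane classes. The Schubert conditions at $z_s$ have classes
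$s_{\la^{(s)+}}(\mathsf x)$ and $s_{\la^{(s)-}}(\mathsf y)$, see
\cite[Chapter~14]{F1}, and each bilinear equation has class
$\mathsf x_a+\mathsf y_i$. By \eqref{char}, the length of $Y^{\Kac}$ equals the
dimension of the weight subspace.

For real $z,K$ and $\alpha_s,\beta_s\in\Z_{\geq0}$, Lemma~\ref{simple} produces that
many distinct points of $Y^{\Kac}$. This proves \eqref{kacsp} on a Zariski dense
subset of $\Theta$. Now \eqref{kacsp} is equivalent to the identities
\begin{equation}\label{trace}
{\rm tr}\,\Phi(\D)=\sum_y\dim\Oc_{Y^{\Kac},y}\;\Phi(D_y)
\end{equation}
for all polynomials $\Phi$ in the Laurent coefficients at infinity. Both sides are
regular on $\Theta$, so they agree everywhere.
\end{proof}

In particular, this describes the spectrum for non-integral weights with
$\alpha_s+\beta_s\notin\Z$.

\subsection{Proof of Theorem \ref{main1}}

\pt{7.2.1}
Return to integral weights and the space $X$. Add a small number $\ep$ to the first
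$m$ coordinates of every $\la^{(s)}$, add $k\ep$ to every $\mu_a$, and multiply
every $f_a$ by $\prod_s(u-z_s)^\ep$.

Decomposition \eqref{decomp} persists if we insert the same factor in $F_{ai}$ and in
the last term. It is regular in $\ep$ near $0$, because reducing poles and
polynomial parts requires division only by $K_a-J_i$ and by $\ep-j$ with $j\geq1$.
Define $\ev_s^\ep$ by the expansions of $x^{-\ep}f_a$ and $g_i$ and by the
coefficients $C_{ai}$ of $x^\ep$ in $F_{ai}$. After removing constant factors by the
action of $G$, it is algebraic in $\ep$. The difference
$\langle f_a,g_i\rangle-\ep C_{ai}$ is a nonzero multiple of $c_{ais}$.

It follows that for $\ep\neq0$ the preimage of $\prod_s\Sigma_\ep(\la^{(s)})$ is the
scheme $Y^{\Kac}$ of the shifted weights. Indeed, the Schubert conditions agree, and
in both cases the remaining equations are the linear conditions on $\varphi_a\psi_i$
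expressing exactness. The lengths in \eqref{kacsp} are intersection multiplicities,
since $\Sigma_\ep(\la^{(s)})$ is Cohen--Macaulay. For $\ep=0$, the preimage is again
finite and lies in the monic chart, by Lemma~\ref{degree}.

\pt{7.2.2}
Let $\ep\to0$ in \eqref{trace}. On the left, the trace becomes a sum over
composition factors. On the right, use conservation of number
\cite[Chapters 10, 11]{F1} and Theorem~\ref{limit}. Denote by
$\Xi(\la^{(1)},\dots,\la^{(k)})$ the difference of the two sides in
Theorem~\ref{main1}, with $(\mu|\nu)$ fixed. We obtain
\begin{equation}\label{tri}
\sum_{\la'^{(1)},\dots,\la'^{(k)}}\ \prod_s\,[\Kac(\la^{(s)}):L(\la'^{(s)})]\;
\Xi(\la'^{(1)},\dots,\la'^{(k)})=0.
\end{equation}
Set $\tau=\sum_{s,i}\la^{(s)}_{m+i}$. The term $\la'=\la$ enters \eqref{tri} with
coefficient one, and all other terms have larger $\tau$.

If $\tau>\sum\nu_i$, then $M[\mu|\nu]=0$. In that case $Y$ is empty as well: the
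Wronskian of $g_1,\dots,g_n$ has degree $\sum\nu_i$, while its orders at the points
$z_s$ add up to at least $\tau$. Descending induction on $\tau$ gives $\Xi=0$. \qed

\section{The second main result}\label{second}

Let $y\in Y$, and let $E\subset M[\mu|\nu]$ be the corresponding generalized
eigenspace. The {\it Bethe algebra} of $E$ is the unital algebra generated by the
transfer matrices acting on $E$.

\begin{theorem}\label{main2}
Assume that $\ev_s(y)$ is a smooth point of $Z(\la^{(s)})$ for every $s$. Then the
Bethe algebra of $E$ is isomorphic to $\Oc_{Y,y}$, and $E$ is its regular
representation. This algebra is a complete intersection, so $E$ contains exactly
one eigenvector up to a scalar. The assumption holds automatically for each $s$
with $\la^{(s)}$ typical.
\end{theorem}

\begin{proof}
Let $\la^{(s)}$ be typical. In the bases \eqref{bound}, the coefficient of $x^{p-q}$
in $F_{pq}$ is the product of the coefficients of $x^p$ in $f_p$ and of $x^{-1-q}$
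in $g_q$, divided by $p-q$. By Lemma~\ref{degree}, $W$ has order exactly
$|\la^{(s)}|$, so none of these coefficients vanishes. Thus $\ev_s(y)$ is a smooth
point by Section~5.3.1. This proves the last statement.

\pt{8.1} {\it Enlarging the degrees.}
Let $X'\supset X$ be obtained by raising all the degree bounds by $N_0$. We claim
that for large $N_0$ the map $\ev$, on the affine cone over $X'$, is a submersion
at $y$. The truncations of $f$ and $g$ can be varied freely by interpolation. It
remains to vary the constants $C_{ai}$ with these truncations fixed.

Fix $a$ and numbers $\gamma_{si}$. Choose $h\in e^{K_au}\C(u)$, with poles only at
the $z_s$, that agrees to high order with $\sum_i\gamma_{si}\tilde g_i$ at each
$z_s$ and vanishes to high order at the other singular points of $D_1$. Then
$\delta f_a=D_1h$ has no poles and vanishes to high order at every $z_s$. The
primitive $[h,g_i]$ of $\delta f_a\,g_i$ has constant term $\gamma_{si}$ at $z_s$.
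This proves the claim.

Hence $T=\ev^{-1}(\prod Z(\la^{(s)}))\subset X'$ is smooth at $y$, of dimension
$N=(m+n)N_0$. Lemma~\ref{degree} defines a map $\widehat W:T\to\mathbb P^N$. Its
fiber over the constant polynomial is a finite union of sets $Y$, for various
weights, and so is finite. Near that polynomial write
$\widehat W=\prod_{j=1}^N(1-w_ju)$. Let $\Oc=\C\{w\}^{S_N}$ be the ring of convergent
symmetric series, with maximal ideal $\mathfrak m$. The analytic local ring
$\Oc_{T,y}$ is regular and finite over $\Oc$.

\pt{8.2} {\it Adding vector representations.}
Place $N$ copies of $V$ at the points $1/w_j$, and set
\[
\mathcal M=\bigl(M\otimes V^{\otimes N}\otimes\C\{w\}\bigr)^{S_N}[\mu+N_0\,|\,\nu+N_0].
\]
This is a free $\Oc$-module. Fix a generic point $u_0$. The Taylor coefficients of
the transfer matrices at $u_0$ are regular at $w=0$, so they act on $\mathcal M$.

Filter $\mathcal M/\mathfrak m\mathcal M$ by the degree in $w$. The added factors
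do not contribute to the action on the layers, so the layers are sums of weight
subspaces of $M$. Since $\Oc$ is Henselian, the eigenvalue $D_y$ determines a direct
summand $\mathcal M_y$. By Lemma~\ref{recover} and Theorem~\ref{main1}, $D_y$ occurs
in only one weight subspace of $M$. Thus the layers of
$\mathcal M_y/\mathfrak m\mathcal M_y$ are sums of copies of $E$.

By Example~\ref{vector}, for generic small $w$ the fiber of $\widehat W$ is the
scheme $Y$ of the enlarged tensor product. Its points near $y$ are reduced, by
generic smoothness. As $w\to0$, its other points approach other points of
$\widehat W^{-1}(1)$, whose operators differ from $D_y$. By Theorem~\ref{main1}, the
generic fiber of $\mathcal M_y$ is therefore a sum of eigenlines, one for each point
near $y$ of the fiber of $\widehat W$.

\pt{8.3} {\it Identifying the module.}
The Taylor coefficients of $D_{f,g}$ at $u_0$ are elements of $\Oc_{T,y}$. By
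Lemma~\ref{recover}, applied to the dual numbers, they separate tangent vectors.
By Nakayama's lemma they generate $\Oc_{T,y}$ over $\Oc$. The description of the
generic fiber now shows that $\mathcal M_y$ is an $\Oc_{T,y}$-module of rank one.
It has depth $N$, so it is free by the Auslander--Buchsbaum formula.

Consequently, $\mathcal M_y/\mathfrak m\mathcal M_y$ is cyclic, and so is its
quotient $E$. Thus $E$ is the regular representation of its Bethe algebra
$\mathcal B$, which is a quotient of $\Oc_{T,y}$.

Consider the tautological pair with coefficients in $\mathcal B$. Its fundamental
operator is $\D|_E$. This operator has the form $r_0(\p)+u^{-1}r_1(\p)+\cdots$ at
infinity. The coefficients of $r_1$ are linear in the diagonal action of $\gl(m|n)$
and have weight zero, so $r_0$ and $r_1$ are scalar on $E$. The leading coefficient
of $\D|_E\,e^{K_au}u^d$ is then $r_0'(K_a)(d-\mu_a)$, where $r_0'(K_a)\neq0$. This
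forces $\deg f_a\leq\mu_a$ over $\mathcal B$. The same argument for $(\D^*)^{-1}$
gives $\deg g_i\leq\nu_i$. Hence $\mathcal B$ is a quotient of $\Oc_{Y,y}$.

By the smoothness assumption, $\Oc_{Y,y}$ is a complete intersection, so its
dimension is $i(y)$. By Theorem~\ref{main1}, $i(y)=\dim E=\dim\mathcal B$.
Therefore $\mathcal B=\Oc_{Y,y}$.
\end{proof}

\section{Weight multiplicities}\label{weights}

Give the coordinates of $f_a$, $g_i$ and $C_{ai}$ the degrees $\mathsf x_a$,
$\mathsf y_i$ and $\mathsf x_a+\mathsf y_i$. The {\it multidegree} of a homogeneous
subvariety of $U$ is its class in the equivariant cohomology of the diagonal torus of $G$.

\begin{corollary}\label{multi}
The multidegree of $Z(\la)$ equals
$(\prod\mathsf x_a\prod\mathsf y_i)^\ell\;{\rm ch}\,L(\la)$.
\end{corollary}

\begin{proof}
Take $k=1$ in Theorem~\ref{main1}. The number $\sum i(y)$ is the integral over $X$
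of the multidegree, evaluated on the hyperplane classes. This integral is the
coefficient of $\prod\mathsf x_a^{\mu_a+\ell}\prod\mathsf y_i^{\nu_i+\ell}$.
\end{proof}

\begin{corollary}
For every weight $\eta$ and every even or odd root $\gamma$ of $\gl(m|n)$,
\[
(\dim M[\eta])^2\geq\dim M[\eta-\gamma]\cdot\dim M[\eta+\gamma].
\]
\end{corollary}

\begin{proof}
We use the method of \cite{HMMS}. In each copy of $U$, replace every coordinate
$C_{ai}$ by $\xi_1\theta_1+\xi_2\theta_2$, using four new variables of degrees
$\deg\xi_j=\mathsf x_a$, $\deg\theta_j=\mathsf y_i$. This substitution is a flat map
with reduced irreducible fibers. So the preimage of $\prod_sZ(\la^{(s)})$ is
irreducible and has the same multidegree.

Add free variables so that there are $N+1$ variables of each of the $m+n$ degrees,
with $N$ large. We obtain an irreducible subvariety of $(\mathbb P^N)^{m+n}$. By
Corollary~\ref{multi}, its class is ${\rm ch}\,M$ times a monomial. Thus the weight
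multiplicities of $M$ are intersection numbers of nef divisors on an irreducible
projective variety. The claim is the Khovanskii--Teissier inequality
\cite[Section~1.6]{La}.
\end{proof}

\end{document}
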